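\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\kk{\Bbbk}
\newcommand\pp{\mathfrak{p}}
\newcommand\cF{\mathcal{F}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cV{\mathcal{V}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand{\gm}[1]{\mathcal{I}_{#1}}
\newcommand{\ideal}[1]{\left\langle #1 \right\rangle}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\reg{reg}
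\DeclareMathOperator\mult{mult}

\begin{document}

\title{Universality of global Markov ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The global Markov ideal of an undirected graph is the binomial ideal of
its conditional independence statements.  It is prime if the graph is
chordal.  Every other graph is shown to be universal: for all
sufficiently large state spaces, any prescribed scheme defined by
monomials and differences of monomials occurs over~$\ZZ$ as an open
subscheme, up to a smooth factor.  Arbitrary posets of associated
primes and doubly exponential regularity result.  If no variable is
binary, the ideal is shown to be radical if and only if the graph is
chordal.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A conditional independence statement that involves all of a given set
of discrete random variables is expressed by quadratic binomials.  A
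decomposition of the ideal of several such statements describes the
distributions that satisfy them, and it determines which contingency
tables are connected by the corresponding moves~\cite{DES}.  This is
one of the main uses of the decomposition theory of binomial
ideals~\cite{ES,KM}.

In a number of cases the decomposition has an explicit combinatorial
form.  Examples are the intersection axiom~\cite{Fink}, binomial edge
ideals~\cite{HHHKR}, and their parity analogues, which Kahle, Sarmiento
and Windisch decomposed in all characteristics~\cite{KSW}.  Outside
characteristic two, all these ideals are radical.  As is pointed out
in~\cite{KSW}, little is understood about embedded components, and the
ideals of Mayr and Meyer~\cite{MM} show how involved they can be.  One
may hope that such behavior is confined to examples built for the
purpose.  We show that it is present in the conditional independence
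ideals of every undirected graph that is not chordal.

Let $G$ be a graph with vertex set~$V$, and let $d=(d_v)_{v\in V}$ be
integers $d_v\ge2$.  For $W\subseteq V$ let
$\cX_W=\prod_{v\in W}\{0,\dots,d_v-1\}$ be the set of \emph{states}
on~$W$.  Put $\cX=\cX_V$ and $\ZZ[p]=\ZZ[p_x:x\in\cX]$.

\begin{defn}\label{d:ideal}
Let $x,x'\in\cX$, and let $Y$ be a union of connected components of
the subgraph induced on $\{v:x_v\ne x'_v\}$.  The \emph{swap} at $Y$
exchanges the $Y$-coordinates of $x$ and $x'$, producing two states
$\tilde x,\tilde x'$.  The \emph{global Markov ideal} is
\[
\gm{G,d}:=\ideal{p_xp_{x'}-p_{\tilde x}p_{\tilde x'}:
(x,x')\mapsto(\tilde x,\tilde x')\text{ is a swap}}\subseteq\ZZ[p].
\]
\end{defn}

\begin{remark}\label{r:chordal}
These binomials are the $2$-minors that express the statements
$X_A\perp\!\!\!\perp X_B\mid X_C$, where $V=A\sqcup B\sqcup C$ and $C$
separates $A$ from~$B$.  By a theorem of Geiger, Meek and
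Sturmfels~\cite{GMS}, they generate the toric ideal of the graphical
model if and only if $G$ is chordal.  In that case $\gm{G,d}$ is prime
over every field.
\end{remark}

Engstr\"om, Kahle and Sullivant asked whether $\gm{G,d}$ is always
radical~\cite{EKS}.  Kahle, Rauh and Sullivant proved that it is for
binary cycles, and for $K_{2,n}$ when the two vertices on the small
side are binary~\cite{KRS}.  They also found, by computer, that the
binary ideal of $K_{3,3}$ is not radical, and they raised the question
of how abundant such examples are.

We give two answers.  Theorem~\ref{t:radical} says that if all
$d_v\ge3$, then $\gm{G,d}$ is radical only when $G$ is chordal.  The
main result, Theorem~\ref{t:main}, goes much further.  Let $G$ be any
graph that is not chordal, and let $J\subseteq\ZZ[z]$ be any ideal
generated by monomials and differences of monomials.  For all
sufficiently large $d$ there is an isomorphism
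\begin{equation}\label{eq:main}
\bigl(\ZZ[p]/\gm{G,d}\bigr)[f^{-1}]\;\cong\;
\bigl(\ZZ[z]/J\bigr)[t_1^{\pm1},\dots,t_r^{\pm1}][h^{-1}],
\end{equation}
where $f\in\ZZ[p]$ and $h$ is a product of binomials $t^a-1$ with
$a\ne0$.  The required number of states is linear in the size of~$J$.
Thus the primary decomposition of $J$, over any field, is a part of
that of~$\gm{G,d}$.  Already the two statements of the four-cycle
produce every finite poset of associated primes
(Corollary~\ref{c:primes}).  For binary variables the regularity can
be triply exponential in the number of vertices
(Corollary~\ref{c:reg}).

The proof of~\eqref{eq:main} has three steps.
Section~\ref{s:rectangles} encodes $J$ by a matrix that has rank one
on prescribed rectangles.  In Section~\ref{s:chains} the rows,
rectangles and columns become the states along an induced path
of~$G$.  Section~\ref{s:potentials} parametrizes the solutions with the
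resulting support, and shows that nearby solutions cannot have larger
support, not even infinitesimally.  The reason is that none of the
rectangles can be enlarged.

The form of~\eqref{eq:main} is that of Mn\"ev universality for
schemes~\cite{LV,Vakil}, and the reduction to elementary equations in
Lemma~\ref{l:gates} is the usual first step in such results.  The
closest precedent in algebraic statistics is the theorem of De Loera
and Onn on Markov bases of three-way tables~\cite{DO}, which concerns
toric ideals.  Non-radical conditional independence ideals of other
kinds appear in~\cite{GSS,ST}.  That zeros allow Markov distributions
which do not factor goes back to Moussouris~\cite{Mou}.
Lemma~\ref{l:HC} adapts the proof of the Hammersley--Clifford theorem
by M\"obius inversion~\cite{Gri}.

\subsection*{Conventions and notation}
Graphs are finite and simple, $G[W]$ is the subgraph induced on~$W$,
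and the empty set counts as a clique.  A graph is \emph{chordal} if it
has no induced cycle of length at least four.  The letter $\kk$ denotes
an arbitrary field, and we use the same symbol for an ideal over $\ZZ$
and its extension to~$\kk$.  An ideal $J$ is \emph{unital} if it is
generated by monomials and differences of monomials.  Its \emph{size}
$|J|$ is the number of indeterminates plus the sum of the degrees of
such generators.  Affine schemes over $\ZZ$ are described by their
points with values in an arbitrary commutative ring~$R$.  A
\emph{torus} is a scheme $\Spec\ZZ[t_1^{\pm1},\dots,t_r^{\pm1}]$, and
a \emph{character} is a Laurent monomial in the~$t_i$.

A set $\cZ\subseteq\cX$ is \emph{closed} if swaps of two states in
$\cZ$ produce states in~$\cZ$.  A function $p\colon\cZ\to R$ on a
closed set is \emph{Markov} if $p(x)p(x')=p(\tilde x)p(\tilde x')$ for
all swaps in~$\cZ$.  So the $R$-points of $\Spec\ZZ[p]/\gm{G,d}$ are
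the Markov functions on~$\cX$.  We use the following immediate facts
without comment.  Products of Markov functions are Markov, and so are
inverses of unit-valued ones.  A function of the coordinates in one
clique is Markov.  A Markov function remains Markov when it is extended
by zero to~$\cX$.  A swap for $G$ restricts to a swap for~$G[W]$, and
fixing the coordinates outside $W$ in a Markov function gives a Markov
function for~$G[W]$.

\section{Radicality}\label{s:radical}

Swaps act on monomials, two factors at a time.  Over any field, a
difference of two monomials lies in $\gm{G,d}$ if and only if the
monomials are connected by swaps~\cite{DES}.  We start with the
four-cycle $C_4$ on the vertices $1,2,3,4$, with $d=(3,3,3,3)$.  Let
\begin{gather*}
\mu=p_{1110}\,p_{1201}\,p_{2220}\,p_{2102},\qquad
\mu'=p_{2110}\,p_{1101}\,p_{1220}\,p_{2202},\\
\sigma=p_{0000}\,p_{0211}\,p_{1022}.
\end{gather*}

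\begin{lemma}\label{l:square}
The square of $\sigma(\mu-\mu')$ lies in $\gm{C_4,d}$.
\end{lemma}
\begin{proof}
Consider the four swaps
\begin{align*}
(2100,1110)&\mapsto(1100,2110), & (1100,1201)&\mapsto(1200,1101),\\
(1200,2220)&\mapsto(2200,1220), & (2200,2102)&\mapsto(2100,2202).
\end{align*}
Their first entries run through a cycle, while their second entries
turn $\mu$ into~$\mu'$.  Starting at the appropriate point of the
cycle, we see that $p_{2200}(\mu-\mu')$ and $p_{1100}(\mu-\mu')$ lie in
the ideal.  The swaps
\begin{gather*}
(0211,1201)\mapsto(0201,1211),\qquad(0201,0000)\mapsto(0200,0001),\\
(0200,2220)\mapsto(2200,0220)
\end{gather*}
turn $\sigma\mu$ into a multiple of $p_{2200}$, and the swaps
\begin{gather*}
(1022,1220)\mapsto(1020,1222),\qquad(1020,0000)\mapsto(1000,0020),\\
(1000,1101)\mapsto(1100,1001)
\end{gather*}
turn $\sigma\mu'$ into a multiple of~$p_{1100}$.  Hence both
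$\sigma\mu(\mu-\mu')$ and $\sigma\mu'(\mu-\mu')$ lie in the ideal.
\end{proof}

The two monomials are separated by a parity.

\begin{lemma}\label{l:parity}
The monomials $\sigma\mu$ and $\sigma\mu'$ are not connected by swaps.
\end{lemma}
\begin{proof}
On each edge of $C_4$, the seven states in $\sigma\mu$ restrict to
seven distinct pairs.  These four sets of pairs are the same for
$\sigma\mu'$, and they are preserved by swaps.  Any monomial of degree
seven with these sets of pairs defines two bijections between them,
\[
\alpha\colon x_1x_2\mapsto x_2x_3,\qquad
\beta\colon x_3x_4\mapsto x_4x_1,
\]
where $x$ runs through its states.  A swap that changes the monomial
involves two states that differ exactly on $\{2,4\}$ or exactly on
$\{1,3\}$.  In the first case $\alpha$ and $\beta$ do not change.  In
the second case each changes by a transposition.  After ordering the
four sets, the product of the signs of $\alpha$ and $\beta$ is
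therefore invariant.

On passing from $\sigma\mu$ to $\sigma\mu'$, the values of $\alpha$ at
$11$ and $21$ are exchanged, as are those at $12$ and~$22$.  For
$\beta$, only the values at $10$ and $20$ are exchanged.  So the two
monomials have opposite invariants.
\end{proof}

\begin{thm}\label{t:radical}
Suppose that $d_v\ge3$ for all $v\in V$.  Then
$\gm{G,d}\subseteq\kk[p]$ is radical if and only if $G$ is chordal.
\end{thm}
\begin{proof}
The chordal case is Remark~\ref{r:chordal}.  Otherwise fix an induced
cycle of length at least four.  Send $x\in\{0,1,2\}^4$ to the state
that reads $x_1,x_2,x_3,x_4,\dots,x_4$ along the cycle and is $0$
elsewhere.  The image is closed, and its swaps correspond exactly to
those of~$C_4$.  By Lemmas~\ref{l:square} and~\ref{l:parity}, the image
of $\sigma(\mu-\mu')$ is a nonzero nilpotent modulo~$\gm{G,d}$.
\end{proof}

\begin{remark}
The bound $3$ cannot be lowered, since binary cycles have radical
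ideals~\cite{KRS}.
\end{remark}

\section{Rectangles of rank one}\label{s:rectangles}

Fix a unital ideal $J\subseteq\ZZ[z]=\ZZ[z_1,\dots,z_k]$ with $k\ge1$.
We first remove its monomial generators and make its equations
quadratic.  Put $z_0:=1$.

\begin{lemma}\label{l:gates}
There is a ring $A$ presented over $\ZZ$ by generators $z_1,\dots,z_n$
and $m$ relations of the form $z_\alpha z_\beta=z_\gamma$, with
$0\le\alpha,\beta,\gamma\le n$ and $m+n=O(|J|)$, that has the following
property.  One of the generators is an idempotent $o$ with
$A/\ideal{o}\cong\ZZ[z]/J$ and $A/\ideal{1-o}\cong\ZZ$, and in the
second quotient all generators equal~$1$.
\end{lemma}
\begin{proof}
Adjoin $o$ with the relations $o^2=o$ and $oz_i=o$ for $i\le k$.  Keep
the differences among the generators of~$J$, and replace each monomial
generator $z^u$ by $z^u-o$.  The two quotients are then as claimed.
Finally, introduce a generator for each partial product of each
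monomial that occurs.  An equality of two generators is written
$z_\alpha z_0=z_\gamma$.
\end{proof}

\begin{defn}\label{d:pattern}
Let $B$ and $C$ be finite sets of \emph{rows} and \emph{columns}, each
containing an element~$0$.  A \emph{pattern} on $B\times C$ consists of
a set $\cR$ of nonempty \emph{rectangles} $\rho=B_\rho\times C_\rho$
and a set of \emph{marked} cells, which includes row $0$ and
column~$0$.  Let $M(R)$ be the set of matrices $X\in R^{B\times C}$
whose marked entries are units and whose $2$-minors vanish inside each
$\rho\in\cR$.  Let $M^\times(R)\subseteq M(R)$ consist of those in
which all entries are units.
\end{defn}

Under entrywise multiplication $M(R)$ is a monoid with group of units
$M^\times(R)$.  The \emph{cross ratio} of a minor
$X_{ij}X_{i'j'}-X_{ij'}X_{i'j}$ on four marked cells is
$X_{ij}X_{i'j'}/(X_{ij'}X_{i'j})$.

\begin{prop}\label{p:pattern}
There is an integer $D=O(|J|)$ such that, whenever $|B|,|C|\ge D$,
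there are a pattern on $B\times C$ with $|\cR|\le D$ and a torus $T$
with the following properties.
\begin{enumerate}
\item[(a)] Each full row $\{i\}\times C$ and each full column
$B\times\{j\}$ is contained in a rectangle.
\item[(b)] There is an isomorphism $M\cong\Spec A\times T$ under which
the marked entries are characters of~$T$, and $M^\times$ is the locus
$o=1$.  In particular $M^\times\cong T$.
\item[(c)] For each $\rho\in\cR$ and each row $i\notin B_\rho$ there
are $i'\in B_\rho$ and $j,j'\in C_\rho$ such that the cells of
$\{i,i'\}\times\{j,j'\}$ are marked and their cross ratio is a
nontrivial character of~$T$.  The same holds with rows and columns
exchanged.
\end{enumerate}
\end{prop}

We fix such choices in~(c) and call the corresponding minors the
\emph{test minors}.

\begin{proof}
The pattern is built in three steps.  Throughout, $M$ is the product of
$\Spec A$ and a torus, every marked entry is a character, and every
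entry is a character times some~$z_\alpha$.  Each $z_\alpha$ occurs in
this way, so (b) follows from Lemma~\ref{l:gates}.

\emph{Step 1: the equations.}  Start with two rows $0,*$ and the
columns $0,\dots,n$, and label the cell $(*,\alpha)$ by~$z_\alpha$.
For each relation $z_\alpha z_\beta=z_\gamma$ add two new rows, two new
columns, and the rectangle in which they meet, with the labels
\[
\begin{pmatrix}z_0&z_\beta\\ z_\alpha&z_\gamma\end{pmatrix}.
\]
For each cell $(i,j)$ of this rectangle, with label $z_\delta$ say, add
a new column~$c$, label $(i,c)$ and $(*,c)$ by~$z_\delta$, and add the
rectangles
\begin{equation}\label{eq:copy}
\{0,i\}\times\{j,c\},\qquad\{i,*\}\times\{0,c\},\qquad
\{0,*\}\times\{\delta,c\}.
\end{equation}
Finally label all of row $0$ and column $0$ by~$z_0$.  Unlabeled cells
lie in no rectangle.  Mark them, and mark the cells labeled~$z_0$.

The entries in row $0$ and column $0$ are coordinates on a torus.
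Dividing $X_{ij}$ by $X_{i0}X_{0j}/X_{00}$ identifies $M$ with the
product of this torus and the subscheme where row $0$ and column $0$
consist of ones.  There the rectangles~\eqref{eq:copy} say
$X_{ij}=X_{ic}=X_{*c}=X_{*\delta}$.  So with $z_\alpha:=X_{*\alpha}$,
each labeled entry equals its label, and the other rectangles impose
exactly the relations of~$A$.  The unlabeled entries are arbitrary
units.

\emph{Step 2: the test minors.}  In each of the $13m$ rectangles choose
a marked cell $(i_\rho,j_\rho)$, with $i_\rho=0$ if $0\in B_\rho$ and
$j_\rho=0$ if $0\in C_\rho$.  To give $\rho$ a \emph{private row} means
to append a row $i$ that is added to $B_\rho$ and to no other
rectangle.  We mark $(i,j_\rho)$ and all $(i,j)$ with $j\notin C_\rho$.
This includes $(i,0)$.  As $X_{i_\rho j_\rho}$ is a unit, the new
equations are equivalent to
\[
X_{ij}=X_{ij_\rho}X_{i_\rho j}/X_{i_\rho j_\rho}\qquad(j\in C_\rho).
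\]
Hence $M$ is multiplied by a torus whose coordinates are the new marked
entries.  Give each rectangle two private rows and then, in the same
way, two private columns.  Next append two spare rows and two spare
columns, which are entirely marked and meet no rectangle.  Their
entries are further torus coordinates.  Finally add every full row and
every full column to~$\cR$.  This imposes no equations and
establishes~(a).

For~(c), let $i\notin B_\rho$.  If $\rho$ stems from Step~1, take
$i'=i_\rho$ and the two private columns of~$\rho$.  If $\rho$ is the
full row~$i'$, take the two spare columns.  In both cases the four
entries are distinct coordinates of the torus.  For a column
$j\notin C_\rho$, use $j_\rho$ and the private rows, or the spare rows,
in the same way.  At this point the numbers of rows, columns and
rectangles are all at most $D:=73m+n+7$.

\emph{Step 3: padding.}  To increase $|B|$, append an entirely marked
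row and add it to all rectangles that meet row~$0$.  By~(a) it must be
a unit multiple of row~$0$, and any such multiple satisfies all
equations.  So $T$ gains one coordinate.  Property~(a) persists, and in
(c) the new row has the same cross ratios as row~$0$.  Columns are
added in the same way.
\end{proof}

\section{Chains on an induced path}\label{s:chains}

\begin{conv}\label{conv}
In this section and the next, $G$ is not chordal, and
$w,v_0,\dots,v_\ell$ is an induced cycle that is shortest among those
of length at least four.  Let $P=\{v_0,\dots,v_\ell\}$ and
$O=V\setminus P$.  We assume $d_v\ge D$ for $v\in P$.  Let $B$ and $C$
be the sets of states of $v_0$ and~$v_\ell$, and fix a pattern on
$B\times C$ as in Proposition~\ref{p:pattern}.  For $0<t<\ell$, fix a
surjection from the states of $v_t$ onto~$\cR$.
\end{conv}

For $v\in O$ let $N_v$ be the set of neighbors of $v$ in~$P$.  Thus
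$N_w=\{v_0,v_\ell\}$.

\begin{lemma}\label{l:neighbors}
Each $N_v$ is $\{v_0,v_\ell\}$ or a possibly empty interval of the
path~$P$.
\end{lemma}
\begin{proof}
If $N_v$ is not an interval, it contains $v_a$ and $v_b$ with
$b\ge a+2$ and no vertex in between.  Then $v,v_a,\dots,v_b$ is an
induced cycle of length at least four, so $a=0$ and $b=\ell$.
\end{proof}

A state $s\in\cX_P$ has the form $(i,s_1,\dots,s_{\ell-1},j)$.  We call
the cell $(i,j)$ its \emph{ends}, and write $\rho_t$ for the rectangle
assigned to~$s_t$.  Write $\rho\le\rho'$ if
$B_\rho\subseteq B_{\rho'}$ and $C_\rho\supseteq C_{\rho'}$.

\begin{defn}\label{d:chain}
The state $s$ is a \emph{chain} if
\[
i\in B_{\rho_1},\qquad\rho_1\le\dots\le\rho_{\ell-1},\qquad
j\in C_{\rho_{\ell-1}}.
\]
The set of chains is denoted by~$\cS$.
\end{defn}

Each condition involves one edge of~$P$, so $\cS$ is closed for~$G[P]$.
The ends of a chain lie in all its rectangles.  Conversely, if all
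$\rho_t$ equal~$\rho$, then any ends in $\rho$ give a chain.  In
particular, every state of every $v_t$ occurs in a chain, and every
cell occurs as the ends of a chain.  We identify a matrix $X$ with the
function $s\mapsto X_{ij}$.

\begin{lemma}\label{l:ends}
A matrix is a Markov function on $\cS$ if and only if its $2$-minors
vanish inside each rectangle.
\end{lemma}
\begin{proof}
A swap gives a nontrivial condition only if the two chains differ at
both ends and exactly one end is exchanged.  Then they agree at some
inner vertex~$v_t$, and the condition is the vanishing of a minor
inside~$\rho_t$.  Every such minor arises from two chains with the same
inner states.
\end{proof}

For $K\subseteq O$, let $T_K(R)$ be the group of unit-valued Markov
functions on $\cS$ which, for each $v\in K$, depend only on the
coordinates in~$N_v$.  Call a vertex of $O$ a \emph{common neighbor} if
it is adjacent to both $v_0$ and~$v_\ell$.

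\begin{lemma}\label{l:torus}
Each $T_K$ is a torus.  Suppose that $w\in K$.  If $K$ consists of
common neighbors, then $T_K=M^\times$.  Otherwise the elements of $T_K$
are matrices that depend only on the row or only on the column.
\end{lemma}
\begin{proof}
Suppose that the dependence conditions force a function to depend on a
single coordinate.  Then the Markov property is automatic, and $T_K$
consists of all unit-valued functions that are constant on the classes
of an equivalence relation.  In this case $T_K$ is a torus.

Assume first that $N_v=\{v_0,v_\ell\}$ for some $v\in K$, so that the
elements of $T_K$ are matrices.  If $K$ consists of common neighbors,
then $T_K=M^\times$ by Lemma~\ref{l:ends}, and this is a torus.  If
some vertex of $K$ is not adjacent to~$v_\ell$, compare chains that
differ only at $v_\ell$ and pass through a rectangle containing a full
row.  They show that the matrix depends only on the row.  The case of
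$v_0$ is symmetric.

By Lemma~\ref{l:neighbors}, it remains to treat the case that all $N_v$
with $v\in K$ are intervals.  Two chains that agree at a vertex can be
spliced there.  Hence a function that depends only on each of two
intersecting intervals depends only on their intersection.  If one
$N_v$ is empty, the function is constant.  If two are disjoint, enlarge
them to $\{v_0,\dots,v_t\}$ and $\{v_t,\dots,v_\ell\}$ to see that it
depends only on the state of~$v_t$.  In all other cases the $N_v$ meet
in an interval $\{v_a,\dots,v_b\}$, which is $P$ if $K=\emptyset$.
Then $T_K$ is the group $T_{a,b}$ of unit-valued Markov functions that
depend only on this interval.

The group $T_{a,a}$ is a torus.  For $b>a$, choose for each state $\xi$
of $v_{b-1}$ a state $\nu(\xi)$ of $v_b$ that follows it in some chain.
Given $\phi\in T_{a,b}$, put
\[
\psi(s)=\frac{\phi(s_a,\dots,s_{b-1},s_b)}
{\phi(s_a,\dots,s_{b-1},\nu(s_{b-1}))}.
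\]
Exchanging everything after $v_{b-1}$ shows that $\psi$ depends only on
$(s_{b-1},s_b)$.  It is $1$ on the pairs $(\xi,\nu(\xi))$, and
$\phi/\psi\in T_{a,b-1}$.  Conversely, every unit-valued $\psi$ with
these two properties is Markov.  So $T_{a,b}$ is the product of
$T_{a,b-1}$ and a torus, and induction completes the proof.
\end{proof}

\section{Potentials}\label{s:potentials}

We now determine the Markov functions supported on $\cS\times\cX_O$.
They need not be unit-valued, so we need a form of the
Hammersley--Clifford theorem that allows non-units on one clique.

For a state $y$ let $\supp y=\{v:y_v\ne0\}$.  Write $y'\preceq y$ if
$y'$ arises from $y$ by setting some coordinates to~$0$.  The states
$y^u$ and $y^{uv}$ arise by doing so at~$u$, and at $u$ and~$v$.  A
\emph{clique state} is a state whose support is a clique.

\begin{lemma}\label{l:HC}
Let $H$ be a graph with a maximal clique~$L$, and let $g$ be a function
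from the states of $H$ to a commutative monoid.  Suppose that $g(y)$ is
a unit whenever $L\not\subseteq\supp y$, and that
\begin{equation}\label{eq:four}
g(y)\,g(y^{uv})=g(y^u)\,g(y^v)
\end{equation}
for all $y$ and all distinct non-adjacent $u,v$.  For clique states $y$
put
\[
\phi_y=\prod_{y'\preceq y}g(y')^{(-1)^{|\supp y|-|\supp y'|}}.
\]
Then $\phi_y$ is a unit unless $\supp y=L$.  For every state~$y$, the
value $g(y)$ is the product of the $\phi_{y'}$ over the clique states
$y'\preceq y$.
\end{lemma}
\begin{proof}
A proper subset of a clique does not contain~$L$.  So $\phi_y$ is
defined, the claim on units holds, and M\"obius inversion gives the
product formula for clique states.  For any other~$y$, choose
non-adjacent $u,v\in\supp y$.  If $L\subseteq\supp y$, we can take
$v\in L$, because $L$ is maximal.  Thus $g(y^{uv})$ is a unit.  The
product of the $\phi_{y'}$ also satisfies~\eqref{eq:four}, since no
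clique contains both $u$ and~$v$.  The formula follows by induction on
$|\supp y|$.
\end{proof}

Write the states of $G$ as $(s,y)\in\cX_P\times\cX_O$.  Given a clique
state $y'\in\cX_O$ and a function $\phi_{y'}$ on~$\cS$, let
$\hat\phi_{y'}(s,y)$ be $\phi_{y'}(s)$ if $y'\preceq y$, and $1$
otherwise.

\begin{lemma}\label{l:block}
Suppose that $\phi_{y'}$ is Markov and, for each $v\in\supp y'$,
depends only on the coordinates in~$N_v$.  Then $\hat\phi_{y'}$ is
Markov on $\cS\times\cX_O$.
\end{lemma}
\begin{proof}
Consider the swap at $Y$ of two states that differ exactly on~$\Delta$.
The clique $\supp y'$ meets at most one component of~$G[\Delta]$.  The
swaps at $Y$ and $\Delta\setminus Y$ give the same equation, so we may
assume that $\supp y'$ is disjoint from~$Y$.  If it is disjoint
from~$\Delta$, the equation is trivial or is a Markov equation
for~$\phi_{y'}$.  Otherwise it contains a vertex of
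$\Delta\setminus Y$.  This vertex has no neighbor in~$Y$, so the swap
changes neither of the two values of~$\hat\phi_{y'}$.
\end{proof}

Among the cliques of common neighbors, choose a maximal one $K$ that
contains~$w$.  Let $\kappa\in\cX_O$ be $1$ on $K$ and $0$ elsewhere.
Define $\cF(R)$ to be the set of Markov functions $p$ on
$\cS\times\cX_O$ such that $p(s,y)$ is a unit, except possibly when
$\kappa\preceq y$ and the ends of $s$ are unmarked.

\begin{prop}\label{p:face}
The map $(\phi_y)\mapsto\prod_y\hat\phi_y$ is an isomorphism
\[
M\times\prod_{y\ne\kappa}T_{\supp y}\longrightarrow\cF.
\]
Here $y$ runs through the clique states in~$\cX_O$, and $\phi_\kappa$
is the component in~$M$.
\end{prop}
\begin{proof}
The map is well defined by Lemmas~\ref{l:ends} and~\ref{l:block}, and
it is natural in~$R$.  We show that it is bijective on $R$-points.

For injectivity, recover the $\phi_y$ inductively from
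$p(\cdot,y)=\prod_{y'\preceq y}\phi_{y'}$.  This requires only division
by units, unless $\kappa\prec y$.  In that case it still determines
$\phi_y$ on the chains with marked ends.  By the maximality of $K$ and
Lemma~\ref{l:torus}, such a $\phi_y$ depends only on the row or only on
the column.  Since row $0$ and column $0$ are marked, it is determined.

For surjectivity let $p\in\cF(R)$, and let $v\in O$.  If
$s,s'\in\cS$ agree on~$N_v$, then a swap at $v$ gives
\begin{equation}\label{eq:ratio}
p(s,y)\,p(s',y^v)=p(s,y^v)\,p(s',y).
\end{equation}
For $y_w=0$, the function $p(\cdot,y)$ belongs to the group of
unit-valued Markov functions on~$\cS$.  Lemma~\ref{l:HC}, applied to
$G[O\setminus\{w\}]$, yields elements $\phi_y$ of this group for the
clique states with $y_w=0$.  If $v\in\supp y$, then $\phi_y$ is a
product of quotients $p(\cdot,y')/p(\cdot,(y')^v)$ and their inverses.
So $\phi_y\in T_{\supp y}$ by~\eqref{eq:ratio}.

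It remains to factor the quotients
\begin{equation}\label{eq:X}
X(y):=p(\cdot,y)/p(\cdot,y^w).
\end{equation}
By~\eqref{eq:ratio} they are matrices.  By Lemma~\ref{l:ends} they lie
in~$M$, and they lie in $M^\times$ unless $\kappa\preceq y$.  Let $H$
be the graph $G[O\cup\{v_0,v_\ell\}]$ with the additional edge
$\{v_0,v_\ell\}$, and put $g(y,i,j)=X(y)_{ij}$.  The clique
$L=K\cup\{v_0,v_\ell\}$ is maximal in~$H$.  Since row $0$ and column
$0$ are marked, $g$ is a unit at all states whose support does not
contain~$L$.  Of two non-adjacent vertices of~$H$, at most one lies
in~$P$.  By Proposition~\ref{p:pattern}(a), the four states
in~\eqref{eq:four} can therefore be completed to elements of
$\cS\times\cX_O$ by the same inner states of~$P$.  The numerator and
the denominator of~\eqref{eq:X} then satisfy~\eqref{eq:four}, and hence
so does~$g$.

Lemma~\ref{l:HC} now gives factors $\psi_{y,i,j}\in R$, indexed by the
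clique states of~$H$.  They equal $1$ if $y_w=0$.  For a clique state
$y\in\cX_O$ with $y_w\ne0$, let $(\phi_y)_{ij}$ be the product of those
$\psi_{y,i',j'}$ that are defined and have $(i',j')\preceq(i,j)$.  Then
\begin{equation}\label{eq:Xproduct}
X(y)=\prod_{y'\preceq y,\ y'_w\ne0}\phi_{y'}
\qquad\text{for all }y\in\cX_O,
\end{equation}
where $y'$ runs through clique states.  Together with the first part,
this gives $p=\prod_y\hat\phi_y$.

We check that the new factors lie where they should.  The matrix
$\phi_y$ depends only on those of $v_0,v_\ell$ that are adjacent to all
of $\supp y$.  If this excludes one of the two, then $\phi_y$ is
unit-valued and lies in $T_{\supp y}$.  Otherwise $\supp y$ consists of
common neighbors, so $\kappa\preceq y$ holds only for $y=\kappa$.
Induction with~\eqref{eq:Xproduct} then shows that
$\phi_y\in M^\times=T_{\supp y}$ for $y\ne\kappa$, and that
$\phi_\kappa\in M$.
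\end{proof}

So far the support has been imposed.  The test minors make it an open
condition.

\begin{prop}\label{p:isolated}
Let $p\colon\cX\to R$ be a Markov function whose restriction to
$\cS\times\cX_O$ lies in~$\cF(R)$, and define the matrices $X(y)$ from
this restriction by~\eqref{eq:X}.  Suppose that the test minors of
$X(y)$ are units for all $y$ with $y_w=1$.  Then $p$ vanishes outside
$\cS\times\cX_O$.
\end{prop}
\begin{proof}
Let $s\in\cX_P$ be arbitrary, with ends $(i,j)$.  A swap at~$w$ against
a chain with the same ends gives $p(s,y)=p(s,y^w)X(y)_{ij}$ for
all~$y$.  So we may fix $y$ with $y_w=1$, put $q=p(\cdot,y^w)$ and
$X=X(y)$, and show that $q$ vanishes outside~$\cS$.  Both $q$ and $qX$
are Markov on all of~$\cX_P$, and $q$ is a unit on chains.

Write $s=a\xi b$, where $\xi$ is the state of an inner vertex~$v_t$,
and $a$ and $b$ are the parts before and after it.  For all $a',b'$ we
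have
\begin{equation}\label{eq:splice}
q(a\xi b)\,q(a'\xi b')=q(a\xi b')\,q(a'\xi b),
\end{equation}
and the same holds for~$qX$.  Suppose that $i\notin B_{\rho_t}$, and
let $\{i,i'\}\times\{j_1,j_2\}$ be the corresponding test minor.  There
are chains $a'\xi b_1$ and $a'\xi b_2$ with ends $(i',j_1)$ and
$(i',j_2)$.  Comparing the equations~\eqref{eq:splice} for $q$ and
$qX$, with $b_1,b_2$ in place of $b,b'$, gives
\[
q(a\xi b_1)\,q(a'\xi b_2)\,
\bigl(X_{ij_1}X_{i'j_2}-X_{ij_2}X_{i'j_1}\bigr)=0.
\]
The last two factors are units, so $q(a\xi b_1)=0$.
Now~\eqref{eq:splice} with $b'=b_1$ gives $q(s)=0$.  The same argument
applies to columns.  Hence $q(s)=0$ unless the ends of $s$ lie in
every~$\rho_t$.

If they do and $s$ is not a chain, then $\rho_t\not\le\rho_{t+1}$ for
some~$t$.  By symmetry we may assume that there is a row
$i'\in B_{\rho_t}\setminus B_{\rho_{t+1}}$.  Write $s=a\xi b$ at $v_t$,
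and choose a chain $a'\xi b'$ that starts with~$i'$.  The ends of
$a'\xi b$ do not lie in~$\rho_{t+1}$, so $q(a'\xi b)=0$.
Then~\eqref{eq:splice} gives $q(s)=0$.
\end{proof}

\begin{example}
Let $G$ be the four-cycle, let $w$ be binary, and let the states of
$v_1$ be the rectangles themselves.  The elements of $\cF$ are the
functions
\[
p(i,\rho,j,0)=a_{i\rho}b_{\rho j},\qquad
p(i,\rho,j,1)=a_{i\rho}b_{\rho j}X_{ij}\qquad((i,j)\in\rho),
\]
with units $a_{i\rho},b_{\rho j}$ and $X\in M$.  A nonzero value of
$a_{i\rho}$ for $i\notin B_\rho$ would require $X$ to have rank one on
a rectangle larger than~$\rho$.  This is what the test minors prevent.
\end{example}

\section{Universality and primary decomposition}\label{s:universal}

\begin{thm}\label{t:main}
For every unital ideal $J\subseteq\ZZ[z]$ there is an integer
$D=O(|J|)$ with the following property.  Let $G$ be a graph that is not
chordal, and let $P$ consist of all but one of the vertices of a
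shortest induced cycle of length at least four.  Suppose that
$d_v\ge D$ for $v\in P$, and $d_v\ge2$ otherwise.  Then there are
$f\in\ZZ[p]$ and a product $h$ of binomials $t^a-1$ with
$a\in\ZZ^r\setminus\{0\}$ such that
\[
\bigl(\ZZ[p]/\gm{G,d}\bigr)[f^{-1}]\;\cong\;
\bigl(\ZZ[z]/J\bigr)[t_1^{\pm1},\dots,t_r^{\pm1}][h^{-1}].
\]
\end{thm}
\begin{proof}
Take $D$ from Proposition~\ref{p:pattern} and use
Convention~\ref{conv}.  The hypotheses of
Proposition~\ref{p:isolated} ask that finitely many functions be units,
so they define a principal open subscheme $\cV$ of
$\Spec\ZZ[p]/\gm{G,d}$.  By that proposition, restriction and extension
by zero identify $\cV$ with the open subscheme of $\cF$ on which the
test minors of all $X(y)$ with $y_w=1$ are units.  By
Propositions~\ref{p:pattern} and~\ref{p:face} and Lemma~\ref{l:torus},
we have $\cF\cong\Spec A\times T'$ for a torus~$T'$.

A test minor of $X(y)$ is a unit multiple of $\chi-1$, where $\chi$ is
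its cross ratio.  By~\eqref{eq:Xproduct}, $\chi$ is the product of the
corresponding cross ratios of the~$\phi_{y'}$.  A factor that depends
only on the row or only on the column contributes~$1$.  The other
factors contribute nontrivial characters of distinct copies of $T$
in~$T'$.  There is at least one of these, the one with
$\supp y'=\{w\}$.  So $\chi$ is a nontrivial character of~$T'$.  Let
$h$ be the product of all $\chi-1$.  Then
$\cV\cong\Spec A[t_1^{\pm1},\dots,t_r^{\pm1}][h^{-1}]$.  Inverting
$1-o$ as well replaces $A$ by $\ZZ[z]/J$, by Lemma~\ref{l:gates}.
\end{proof}

\begin{remark}\label{r:transfer}
The isomorphism can be tensored with any field~$\kk$, and $h$ remains
nonzero.  Adjoining indeterminates and inverting $h$ loses no
associated prime of $\kk[z]/J$ and creates none.  Thus the associated
primes of $J$ correspond, preserving inclusions, to the associated
primes of $\gm{G,d}$ that do not contain~$f$.  The residue fields
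change by purely transcendental extensions.  The multiplicities do not
change, where the \emph{multiplicity} $\mult_\pp(E)$ of a module $E$ at
$\pp$ is the length of $H^0_\pp(E_\pp)$.
\end{remark}

\begin{cor}\label{c:primes}
Let $G$ be a graph that is not chordal, $\Lambda$ a finite poset, and
$e\ge1$.  If all $d_v$ are sufficiently large, then the following hold.
\begin{enumerate}
\item Over every field, $\Lambda$ is isomorphic to an order ideal in
the poset of associated primes of~$\gm{G,d}$.
\item Over every field, $\gm{G,d}$ has a minimal prime of
multiplicity~$e$.
\item Over~$\QQ$, it has a minimal prime whose residue field is purely
transcendental over the $e$-th cyclotomic field.
\end{enumerate}
\end{cor}
\begin{proof}
For (2) and (3) apply Remark~\ref{r:transfer} to $\ideal{z^e}$ and
$\ideal{z^e-1}$.  For (1), let $\pp_\lambda=\ideal{z_\mu:\mu\le\lambda}$
for $\lambda\in\Lambda$, let $e_\lambda$ be its height, and take
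$J=\bigcap_\lambda\pp_\lambda^{e_\lambda}$.  This primary decomposition
is irredundant, since
$\prod_{\mu<\lambda}z_\mu\prod_{\mu\not\le\lambda}z_\mu^{|\Lambda|}$
lies in all components except the one for~$\lambda$.
\end{proof}

\begin{example}
Parity binomial edge ideals are unital.  Each of them, with its change
of decomposition in characteristic two~\cite{KSW}, therefore occurs in
the ideal of the four-cycle with $d=(2,D,D,D)$ for large~$D$.
\end{example}

Since $D$ is linear in~$|J|$, lower bounds on complexity carry over as
well.  We write $\reg$ for Castelnuovo--Mumford regularity over~$\kk$.

\begin{cor}\label{c:reg}
There is a constant $c>0$ such that the following hold.
\begin{enumerate}
\item If $G$ is not chordal and all $d_v$ equal~$D$, then
$\reg\gm{G,d}\ge2^{2^{cD}}$ for all sufficiently large~$D$.
\item For all large $k$ there is a graph $G_k$ on $3k+1$ vertices whose
binary global Markov ideal has regularity at least $2^{2^{c2^k}}$.
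\item With probability tending to one, a uniformly random graph $G$ on
$n$ vertices satisfies $\reg\gm{G,d}\ge2^{2^{n^{1/7}}}$ for every~$d$.
\end{enumerate}
\end{cor}
\begin{proof}
For a finitely generated module $E$ put
$\mult(E)=\sum_\pp\mult_\pp(E)$.  A homogeneous ideal $I$ in $N$
indeterminates satisfies
\begin{equation}\label{eq:BM}
\mult(\kk[p]/I)\le(N+1)(\reg I)^N
\end{equation}
by the bound on the arithmetic degree in~\cite[Proposition~3.6]{BM}.

For each~$k$, Mayr and Meyer~\cite{MM} construct $O(k)$ differences of
monomials $g_i$, of bounded degree and in $O(k)$ indeterminates, and a
difference $g$ of two indeterminates, with the following property.  The
element $g$ lies in $\ideal{g_i}$, but every expression
$g=\sum a_ig_i$ has a summand of degree at least $2^{2^{k-1}}$.  Let
$J$ be generated by the homogenizations of the $g_i$ with respect to a
new indeterminate~$u$.  Then $|J|=O(k)$, and the least $e$ with
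$u^eg\in J$ is at least $2^{2^{k-1}}-1$.  This number does not depend
on the field, as all polynomials involved are differences of monomials.

Let $E_b\subseteq\kk[z]/J$ be the ideal generated by~$u^bg$.  For
$b<e$, choose a prime $\pp$ that is minimal in the support of~$E_b$.
It contains~$u$, so $\mult_\pp(E_{b+1})<\mult_\pp(E_b)$ by Nakayama's
lemma.  At no prime does the multiplicity increase.  Hence
$\mult(\kk[z]/J)\ge e$.  By Theorem~\ref{t:main} and
Remark~\ref{r:transfer}, the same bound holds for $\kk[p]/\gm{G,d}$,
with $k$ proportional to~$D$.  As $N$ is polynomial in~$D$,
(1) follows from~\eqref{eq:BM}.

The same argument applies to the four-cycle with $d=(2,2^k,2^k,2^k)$.
Its ideal is the binary ideal of the graph $G_k$ obtained by replacing
three vertices of the four-cycle by cliques of size~$k$, with
neighboring cliques completely joined.  This proves~(2).

For (3), take $k$ maximal with $3k+1\le\frac12\log_2n$, so that
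$2^k\ge n^{1/6}/4$.  Split the vertices into $3k+1$ nearly equal parts,
and build an induced copy of $G_k$ by choosing one vertex from each
part in turn.  The candidates at each step fit independently, each with
probability at least $n^{-1/2}$, so this succeeds with probability
tending to one.  Give $p_x$ the weight equal to the number of vertices
$v$ with $x_v\ge2$ inside the copy or $x_v\ge1$ outside it.  The ideal
$\gm{G,d}$ is homogeneous for this nonnegative weight.  The part of
weight zero of its minimal free resolution is the minimal free
resolution of the binary ideal of~$G_k$, and (2) applies.
\end{proof}

Theorems~\ref{t:radical} and~\ref{t:main} do not decide radicality for
all $d$ with binary entries.  For the four-cycle, the ideal is radical
if two opposite vertices are binary~\cite{KRS}.  It is not radical if
no vertex is binary, or if one is binary and the others have many
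states.  Our constructions say nothing about two adjacent binary
vertices.

\begin{question}
Is the global Markov ideal of the four-cycle radical if and only if at
least two of its vertices are binary?
\end{question}

\end{document}
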